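\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Main Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\slz}{\operatorname{SL}(2,\ZZ)}
\newcommand{\pslz}{\operatorname{PSL}(2,\ZZ)}
\newcommand{\PGL}{\operatorname{PGL}(2,\CC)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

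\title[Ambi-typical strata]{Moduli of Jacobian elliptic surfaces: ambi-typical strata for arbitrary base genus and Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek and L\"onne found that $50$ positive-dimensional strata of elliptic $K3$ surfaces are ambi-typical, that is, at once monodromy strata and root lattice strata. We give a necessary and sufficient criterion for a stratum to be ambi-typical, valid for every base genus, every Euler characteristic and every dimension. Over the projective line we sort these strata into three series, count them for $\chi(\calO)\le3$, and determine the growth of their number with $\chi(\calO)$.
\end{abstract}

\maketitle

\section{Introduction}

The moduli of elliptic surfaces with a section carry two natural stratifications. One fixes the monodromy group $\Gamma\subset\slz$ and was introduced by Bogomolov, Petrov and Tschinkel \cite{BPT}. The other fixes the root lattice of the reducible fibres. For $K3$ surfaces its strata were classified by Shimada \cite{Shi}.

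Hulek and L\"onne \cite{HL} call a stratum \emph{ambi-typical} if, up to closure, it belongs to both stratifications. They prove that elliptic $K3$ surfaces have exactly $50$ such strata of positive dimension. Their proof goes through the decompositions of the Euler number $24$ and uses Shimada's tables. Later L\"onne and Penegini \cite{LP} counted all monodromy groups of elliptic $K3$ surfaces. We know of no comparison of the two stratifications beyond the $K3$ case.

Let $\calF_{g,n}$ be the moduli stack of Jacobian elliptic surfaces over curves of genus $g$ with non-constant $j$-invariant and $\chi(\calO)=n$. The theorem of \cite{HL} concerns $\calF_{0,2}$.

\begin{teo*}
\leavevmode
\begin{enumerate}
\item For all $g\ge0$ and $n\ge1$, the ambi-typical strata of $\calF_{g,n}$ are characterised by the three conditions on singular fibres in Theorem \ref{teo:criterion}. Those of dimension $0$ are the elliptic modular surfaces, with the exception of four rational ones.
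\item For $g=0$ they form the three series of Theorem \ref{teo:series}. Their numbers for $n\le3$ are
\[
\begin{array}{l|ccc}
 n&1&2&3\\ \hline
\text{positive dimension}&8&50&2393\\
\text{dimension }0&6&364&44103.
\end{array}
\]
\item For $g=0$ and $n\to\infty$, the number of positive-dimensional ambi-typical strata is asymptotic to
\[
\frac{432^n\,n^{-7/2}}{16\sqrt{3\pi}\,(12\sqrt3-1)}.
\]
The $n$-th root of the number of zero-dimensional ones tends to $x_0^{-2}=484.06\ldots$, where $x_0$ is the positive root of $432x^2(1+x)^2=(1-4x^2)^3$.
\end{enumerate}
\end{teo*}

Two of the three series are completely explicit. For $n\ge2$ they contain all ambi-typical strata of dimension at least $p_g=n-1$, which for $n=2$ are the $50$ strata of \cite{HL}. The positive-dimensional members of the third series, which first appear for $n=3$, correspond to braid orbits on explicit finite sets. We determine these orbits for $n=3$ and show that for large $n$ they account for an exponentially small proportion of the strata. We do not obtain a closed formula for their number. For $g>0$ we prove the criterion but give no count.

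Several ingredients come from earlier work. The factorisation of the $j$-invariant, and the description of strata by graphs and spaces of rational maps, are from \cite{BT,BPT}. Configuration strata were studied by Kloosterman \cite{Kl}. For $K3$ surfaces, the reduction to configuration strata and the necessity of our condition (A1) are in \cite[Section 5]{HL}. The deformations in Proposition \ref{pro:exceptional} are local versions of the low index families of \cite[Sections 8, 9]{HL}. The correspondence between subgroups and rigid surfaces goes back to Shioda \cite{Shio}; see also Degtyarev \cite[Theorem 2.5.3]{De}. The number $364$, as a count of groups, is implicit in \cite{LP}. The main new step is Proposition \ref{pro:sufficient}, a local analysis which leaves only ten exceptional groups and needs no lattice theory.

Sections \ref{sec:fibrations} and \ref{sec:strata} fix the notation, and Section \ref{sec:main} states the classification. The criterion is proved in Sections \ref{sec:deform} and \ref{sec:exceptional} and applied to the base $\PP^1$ in Section \ref{sec:P1}. Sections \ref{sec:groups} and \ref{sec:hurwitz} contain the enumeration.

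\section{Jacobian fibrations and modular curves}\label{sec:fibrations}

By a \emph{Jacobian fibration} $\calE\to C$ we mean a relatively minimal complex elliptic surface with a section and non-constant $j$-invariant. It has minimal Weierstra{\ss} data $g_2,g_3$, and $j=g_2^3/(g_2^3-27g_3^2)$. We use the tables of Kodaira and Tate freely, see \cite{Mi}. For a fibre $F$ put $\eps(F)=\min\{3\ord g_2,2\ord g_3\}$:
\[
\begin{array}{c|cccccccc}
F&I_k&II&III&IV&I_k^*&IV^*&III^*&II^*\\ \hline
\eps(F)&0&2&3&4&6&8&9&10.
\end{array}
\]
The \emph{additive} fibres are those with $\eps>0$, and the \emph{$*$-fibres} those with $\eps\ge6$. The local monodromy determines the fibre type. The Euler numbers of the fibres add up to $12\chi(\calO_\calE)$ and satisfy
\begin{equation}\label{equ:euler}
e(F)=\eps(F)+(\text{pole order of }j).
\end{equation}
Modulo $6$, the number $\eps(F)$ is $2\ord j$ where $j=0$, it is $3\ord(j-1)$ where $j=1$, and it is $0$ elsewhere.

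Fibrations with the same $j$ are quadratic twists of each other. Over $\PP^1$, a fibration is therefore determined by $j$ and the positions of its $*$-fibres. These positions are arbitrary, subject to $12\mid\sum e(F)$.

Let $\Gamma\subset\slz$ be of finite index, with image $\bG\subset\pslz$ of index $\mu$. Let $j_\Gamma:X_\Gamma\to\PP^1$ be its compact modular curve. The unramified points over $j=1$ and $j=0$ are the \emph{torsion points} of order $2$ and $3$. Their numbers satisfy $e_2\equiv\mu\pmod 2$ and $e_3\equiv\mu\pmod3$. If $X_\Gamma$ has genus $0$, the number of cusps is
\begin{equation}\label{equ:cusps}
t=2+\mu/6-e_2/2-2e_3/3.
\end{equation}

Call a cover of $X_\Gamma$ \emph{modular} if it comes from a subgroup of $\bG$. Equivalently, it is branched only over cusps and torsion points, and its ramification indices over each torsion point divide the order of that point. If the monodromy of $\calE$ lies in $\Gamma$, then
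\[
j=j_\Gamma\circ f,\qquad f:C\to X_\Gamma .
\]
Conversely, given such a factorisation, the projective monodromy group lies in $\bG$. It equals $\bG$ if and only if $f$ factors through no modular cover of degree greater than $1$; see \cite[Lemma 2.3]{BT} and \cite[Section 6]{HL}. Unless stated otherwise, $\Gamma$ is the monodromy group of $\calE$ and $d=\deg f$.

Suppose that $-\id\notin\Gamma$. Then $e_2=0$, so $\mu$ is even. The fibration $\calE$ is the minimal model of the pull-back under $f$ of the \emph{elliptic modular surface} $S_\Gamma\to X_\Gamma$ of \cite{Shio}. It determines $f$ up to the action of $\Aut(\Gamma):=N_{\slz}(\Gamma)/\pm\Gamma$. The singular fibres of $S_\Gamma$ are of type $I_k$ at the \emph{regular} cusps, $I_k^*$ at the \emph{irregular} cusps, and $IV^*$ at the torsion points. If there are $s$ irregular cusps, then $h=\chi(\calO_{S_\Gamma})$ is given by
\begin{equation}\label{equ:h}
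12h=\mu+6s+8e_3 .
\end{equation}
We put $m(x)=2$ at irregular cusps, $m(x)=3$ at torsion points and $m(x)=1$ elsewhere. The points with $m(x)>1$ are called \emph{special}. At a preimage of $x$ of ramification index $e$, the value of $\eps$ for $\calE$ is $e$ times its value for $S_\Gamma$, modulo $12$. In particular the fibre is additive exactly if $m(x)\nmid e$.

If $\bG$ has genus $0$ and $e_2=0$, twisting shows that its lifts without $-\id$ correspond bijectively to the sets of $s$ cusps for which \eqref{equ:h} gives an integer $h$.

\section{Monodromy and root strata}\label{sec:strata}

The stack $\calF_{g,n}$ of Weierstra{\ss} data is of finite type, and we only use its underlying topological space. The \emph{root lattice} of $\calE$ is spanned by the fibre components which do not meet the zero section.

Fixing the configuration of singular fibres defines a constructible subset of $\calF_{g,n}$. Along it no singular fibres collide, so the monodromy is locally constant. Hence fixing the root lattice, or the conjugacy class of the monodromy group, also defines a constructible subset. The irreducible components of these three kinds of subsets are the \emph{configuration strata}, the \emph{root strata} and the \emph{monodromy strata}.

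In \cite{HL} the saturation of the root lattice is fixed as well. By simultaneous resolution it is locally constant once the root lattice is fixed. So for $\calF_{0,2}$ our root strata are the Shimada strata of \cite{HL}.

\begin{dfn}
An \emph{ambi-typical stratum} is a closed irreducible subset, of any dimension, which is the closure both of a root stratum and of a monodromy stratum. It is the closure of a unique configuration stratum, which we also call ambi-typical.
\end{dfn}

\begin{lem}\label{lem:test}
A configuration stratum $Z$ is ambi-typical if and only if its general member $\calE$ has the following two properties.
\begin{itemize}
\item[(R)] Every small deformation of $\calE$ with the same root lattice has the same configuration.
\item[(M)] Every small deformation of $\calE$ with the same monodromy group has the same configuration.
\end{itemize}
\end{lem}

\begin{proof}
If $\overline Z$ is the closure of a root stratum, then near a general point of $Z$ the locus with that root lattice coincides with $Z$. Otherwise $\overline Z$ is properly contained in the closure of a root stratum. The general member of that stratum has a different configuration, so (R) fails. The same argument applies to (M).
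\end{proof}

\section{The main classification result}\label{sec:main}

\begin{dfn}
A group $\Gamma$ is \emph{exceptional} if $X_\Gamma$ has genus $0$ and either
\begin{itemize}
\item $-\id\in\Gamma$ and $\mu+3e_2+2e_3=6$, or
\item $-\id\notin\Gamma$ and $(\mu,s,e_3)=(6,1,0)$ or $(4,0,1)$.
\end{itemize}
\end{dfn}

There are six conjugacy classes in $\pslz$ with $\mu\le4$. Their invariants $(\mu,e_2,e_3)$ are
\begin{equation}\label{equ:small}
(1,1,1),\ (2,0,2),\ (3,1,0),\ (3,3,0),\ (4,0,1),\ (4,2,1).
\end{equation}
The torsion free classes of genus $0$ and index $6$ are $\bG(2)$ and $\bG_0(4)$. Hence there are ten exceptional groups up to conjugacy. Six contain $-\id$: the group $\slz$, its subgroup of index $2$, $\Gamma_0(2)$, $\Gamma_0(3)$, $\Gamma_0(4)$ and $\Gamma(2)$. The other four are $\Gamma_1(3)$, one lift of $\bG(2)$ and two lifts of $\bG_0(4)$.

\begin{teo}\label{teo:criterion}
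Let $\calE$ be a member of a configuration stratum $Z\subset\calF_{g,n}$, with monodromy group $\Gamma$. Then $Z$ is ambi-typical if and only if the following hold.
\begin{itemize}
\item[(A1)] There is no fibre of type $II$, $III$ or $IV$. If $-\id\in\Gamma$, every additive fibre is of type $I_0^*$.
\item[(A2)] The map $f$ is unramified over the cusps, except that index $2$ is allowed over irregular cusps when $-\id\notin\Gamma$.
\item[(A3)] If $\Gamma$ is exceptional, there is no additive fibre.
\end{itemize}
The ambi-typical strata of dimension $0$ are the surfaces $S_\Gamma$ with $-\id\notin\Gamma$ and $\Gamma$ not exceptional.
\end{teo}

The three conditions can be read off from the monodromy representation, so they do not depend on the choice of $\calE$ in $Z$.

For $g=0$ we need two more pieces of notation. Let $\calP$ be the set of conjugacy classes of subgroups $\bG$ of genus $0$ with $e_2,e_3\le1$. For these put
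\[
a=2^{e_2},\qquad b=3^{e_3},\qquad \nu=ab\mu/6\in\ZZ .
\]
For $\Gamma\not\ni-\id$ of genus $0$, let $\calH(\Gamma,d,w)$ be the space of maps $f:\PP^1\to X_\Gamma$ of degree $d$ such that
\begin{itemize}
\item every ramification index over a cusp or torsion point $x$ is $1$ or $m(x)$,
\item there are exactly $w$ further branch points, and they are simple,
\item the monodromy group of $f$ is the symmetric group $\mathfrak S_d$.
\end{itemize}

\begin{teo}\label{teo:series}
The following list contains every ambi-typical stratum of $\calF_{0,n}$ exactly once.
\begin{itemize}
\item[(I)] The case $-\id\in\Gamma$. There is one stratum for each $\bG\in\calP$ and each $\kappa\ge1$ such that $c=2n-\kappa\nu$ satisfies
\[
c\ge0,\qquad c=0\ \text{ if }\mu\le6,\qquad c>0\ \text{ if $\nu$ is even}.
\]
Its general member has $d=ab\kappa$ and $c$ fibres of type $I_0^*$. Its dimension is $(a+b)\kappa+c-2$.
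\item[(II)] The case $-\id\notin\Gamma$, $h=1$. There is one stratum for each of the ten such groups of genus $0$. With $m=12/\mu$, its general member is semistable with $d=mn$, and its dimension is $(m+1)n-2$.
\item[(III)] The case $-\id\notin\Gamma$, $h\ge2$, with $\Gamma$ of genus $0$. If $h=n$, there is the point $S_\Gamma$. For each $d\ge2$ with
\begin{equation}\label{equ:w}
w:=n-2-d(h-2)\ge1,
\end{equation}
there is one stratum of dimension $w$ for each $\Aut(\Gamma)$-orbit of connected components of $\calH(\Gamma,d,w)$.
\end{itemize}
\end{teo}

By the Riemann existence theorem, the components in (III) are orbits of the braid group of $w$ points on the sphere punctured at the special points. This group acts on the conjugacy classes of tuples which generate $\mathfrak S_d$, have product $1$, and consist of $w$ transpositions and one permutation $\sigma_x$ with $\sigma_x^{m(x)}=1$ for each special point $x$. Only tuples of genus $0$ are taken.

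\section{Deformations of singular fibres}\label{sec:deform}

We first show that a single fibre can be deformed without disturbing the others. Let $D\subset C$ be a small disc with coordinate $z$ centred at a point $p$.

\begin{lem}\label{lem:glue}
Let $\Gamma$ contain the monodromy group of $\calE$. Let $g_{2,\lambda},g_{3,\lambda}$ be a holomorphic deformation of the Weierstra{\ss} data over $D$. Assume that its $j$-functions lift to maps $f_\lambda:D\to X_\Gamma$ with $f_0=f$, which are holomorphic in $\lambda$ on an annulus around $p$. Then there is a deformation $\calE_\lambda\to C_\lambda$ of $\calE$ which is the given one near $p$ and is trivial elsewhere.

Suppose moreover that $\Gamma$ is the monodromy group of $\calE$, and that either $-\id\in\Gamma$ or the local family is the pull-back of $S_\Gamma$ by $f_\lambda$. Then $\calE_\lambda$ has monodromy group $\Gamma$.
\end{lem}

\begin{proof}
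We may assume that on the annulus $f$ is unramified and $j\ne0,1,\infty$. On a thinner annulus the implicit function theorem gives embeddings $\phi_\lambda$ close to the identity with $f_\lambda\circ\phi_\lambda=f$. Since the $j$-functions agree, $g_{i,\lambda}\circ\phi_\lambda=u_\lambda^{2i}g_i$ for a unique function $u_\lambda$ close to $1$. We reglue the disc by $\phi_\lambda$ and the Weierstra{\ss} data by $u_\lambda$. Minimality is an open condition, so this gives $\calE_\lambda$.

The maps $f$ and $f_\lambda$ glue, and in the second case so do the identifications with the pull-back of $S_\Gamma$. Thus the monodromy group of $\calE_\lambda$ lies in $\Gamma$. The unchanged part of the fibration already has monodromy group $\Gamma$.
\end{proof}

In any small deformation, a singular fibre $F$ is replaced by nearby singular fibres $F_1,\dots,F_r$. We have $\sum e(F_i)=e(F)$, and the local monodromy of $F$ is the product of those of the $F_i$. In particular the type is unchanged if $r=1$.

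\begin{pro}\label{pro:root}
Property {\rm(R)} holds if and only if there is no fibre of type $II$, $III$ or $IV$.
\end{pro}

\begin{proof}
Near such a fibre write the equation as $y^2=x^3+A(z)x+B(z)$. For types $II$ and $III$, add $\lambda x^2$ to the right-hand side. For type $IV$, write $B=\beta^2$ with $\ord\beta=1$ and replace $B$ by $(\lambda x+\beta)^2$. For small $\lambda\neq0$ the fibre at $z=0$ becomes $I_1$, $I_2$ or $I_3$ respectively. The remaining Euler number $1$ gives a fibre $I_1$. The root lattice is unchanged, so (R) fails by Lemma \ref{lem:glue} applied with $\Gamma=\slz$.

Conversely, assume that all additive fibres are $*$-fibres. The Euler number of a singular fibre exceeds the rank of its root lattice by $1$ if it is multiplicative and by $2$ if it is additive. So a fibre which splits lowers the rank, unless it is additive and splits into two multiplicative fibres. In that case the rank is kept but a summand of type $D$ or $E$ is lost. Hence no fibre splits if the root lattice is preserved.
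\end{proof}

We shall use three local deformations. By Lemma \ref{lem:glue} each of them preserves the monodromy group.

\smallskip
\noindent(D1) \emph{Moving a twist.} Let $-\id\in\Gamma$. At a $*$-fibre write $g_i=z^ig_i'$, and replace this by $(z-\lambda)^ig_i'$. A fibre $I_0^*$ moves, and any other $*$-fibre splits.

\smallskip
\noindent(D2) \emph{Splitting a ramification point.} Let $-\id\notin\Gamma$, and let $G_2,G_3$ be Weierstra{\ss} data of $S_\Gamma$ in a coordinate centred at $f(p)$. Put $m=m(f(p))$ and suppose that $f=z^{qm+r}$ with $r\in\{0,1\}$, $r<m$. For a deformation $P_\lambda$ of the polynomial $z^q$ set
\[
f_\lambda=z^rP_\lambda^m,\qquad g_{i,\lambda}=P_\lambda^{-2i(m-1)}G_i(f_\lambda).
\]
The $g_{i,\lambda}$ are holomorphic, because Tate's table gives
\begin{equation}\label{equ:orders}
m\ord G_i\ge2i(m-1).
\end{equation}
For $\lambda=0$ they are minimal data of $\calE$. The same formula with $m=1$ applies to a multiplicative fibre when $-\id\in\Gamma$; here $G_2,G_3$ are multiplicative local data with invariant $j_\Gamma$.

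\smallskip
\noindent(D3) \emph{Perturbing the period.} Near a smooth fibre, $\calE$ is pulled back from the universal curve over the upper half plane by a map $\tau:D\to\HH$. We may perturb $\tau$ arbitrarily.

\begin{lem}\label{lem:general}
An ambi-typical configuration stratum satisfies {\rm(A1)} and {\rm(A2)}. If a configuration stratum $Z$ satisfies {\rm(A1)} and {\rm(A2)}, then for its general member:
\begin{enumerate}
\item no fibre $I_0^*$ lies over a torsion point;
\item $f$ is unramified at the fibres $IV^*$, and at every other preimage of a torsion point its index is the order of that point;
\item all branch points other than cusps and torsion points are simple.
\end{enumerate}
If there are $w$ branch points as in {\rm(3)} and $c$ fibres $I_0^*$, then $\dim Z=w+c$.
\end{lem}

\begin{proof}
Proposition \ref{pro:root} and (D1) give (A1). If (A2) fails, then (D2), with $P_\lambda$ having distinct non-zero roots, splits a fibre and contradicts (M).

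Now assume (A1) and (A2). By (D1) we move the fibres $I_0^*$ to general points. By (D2) we make $f$ unramified at the fibres $IV^*$. By (D3) we then achieve the rest of (2), and (3). None of these small deformations changes the configuration. So the constructible conditions (1)--(3) hold on a dense subset of $Z$.

The $w$ branch points and the $c$ twisting points can be moved freely. By the Riemann existence theorem they determine $\calE$ up to finitely many choices.
\end{proof}

\section{The exceptional groups}\label{sec:exceptional}

It remains to understand the deformations which preserve $\Gamma$ but raise the degree of $f$.

\begin{pro}\label{pro:exceptional}
Let $\calE$ satisfy {\rm(A1)} and {\rm(A2)}, and be general as in Lemma \ref{lem:general}. If $\Gamma$ is exceptional and $\calE$ has an additive fibre, then {\rm(M)} fails.
\end{pro}

\begin{proof}
Let the additive fibre lie at $z=0$, and identify $X_\Gamma$ with $\PP^1$.

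First let $-\id\in\Gamma$, so that the fibre is $I_0^*$. Write $j_\Gamma=A^3\alpha/Q$ and $j_\Gamma-1=27B^2\beta/Q$ in lowest terms. Here $\alpha$ and $\beta$ are the binary forms of degrees $e_3$ and $e_2$ vanishing at the torsion points. The forms $G_2=A\alpha\beta$ and $G_3=B\alpha\beta^2$ satisfy
\[
G_2^3-27G_3^2=\alpha^2\beta^3Q
\]
and have invariant $j_\Gamma$. The right-hand side has degree $2e_3+3e_2+\mu=6$, so $\deg G_i=i$. Choose coordinates with $f=(u(z):1)$ near $0$. Then $\calE$ is locally given by $z^iG_i(u,1)=G_i(zu,z)$. We deform to
\[
g_{i,\lambda}=G_i(zu+\lambda,z),\qquad f_\lambda=(zu+\lambda:z).
\]
For small $\lambda\ne0$ each cusp has a preimage near $0$, so the configuration changes.

Now let $-\id\notin\Gamma$. Then $h=1$, so $S_\Gamma$ is given by binary forms $G_i$ of degree $2i$. There is a unique special point $x$, which we place at $(0:1)$. Put $m=m(x)$. The map $f$ is unramified at the additive fibre, so we may assume $f=(z:1)$. Set
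\[
g_{i,\lambda}=z^{-2i(m-1)}G_i(z^m,z^{m-1}+\lambda),\qquad f_\lambda=(z^m:z^{m-1}+\lambda).
\]
By \eqref{equ:orders} these data are holomorphic, and $g_{i,0}=G_i(z,1)$. For $\lambda\ne0$ the only preimage of $x$ in $D$ has index $m$, so the additive fibre has disappeared.

In both cases the monodromy group is preserved by Lemma \ref{lem:glue}.
\end{proof}

\begin{pro}\label{pro:sufficient}
Let $\calE$ satisfy {\rm(A1)--(A3)} and be general as in Lemma \ref{lem:general}. Then {\rm(M)} holds.
\end{pro}

\begin{proof}
Choose small disjoint discs around the critical values of $\calE$. Let $\calE'$ be a small deformation whose monodromy group is conjugate to $\Gamma$, and identify the two base curves by a diffeomorphism close to the identity. Outside the discs the monodromy representations agree. So the monodromy group of $\calE'$ contains $\Gamma$, and it equals $\Gamma$ because it has the same index. We obtain a map $f'$ to $X_\Gamma$ which is close to $f$ on the boundaries of the discs.

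Fix one disc $D$, with centre $p$ and fibre $F$. We may assume that $f(D)$ contains no cusp or torsion point except possibly $f(p)$. Join $f'|_D$ and $f|_D$ by a short homotopy along $\partial D$. This gives a map from the $2$-sphere to $X_\Gamma$; let $\delta$ be its degree. Every point away from $f(\partial D)$ has $\delta$ more preimages in $D$ under $f'$ than under $f$, counted with multiplicity. Thus $\delta\ge0$, and $\delta>0$ is possible only if $X_\Gamma$ has genus $0$. Let $F_1,\dots,F_r$ be the singular fibres of $\calE'$ over $D$. By \eqref{equ:euler},
\begin{equation}\label{equ:key}
\eps(F)=\mu\delta+\sum\eps(F_i).
\end{equation}
We have to show that $r=1$.

\smallskip
\emph{Case 1: $\delta=0$.} If $F$ is multiplicative, then so are all $F_i$. They lie over $f(p)$, with indices adding up to $1$ or $2$ by (A2). If the sum is $2$, the cusp is irregular, and a point of index $1$ would carry an additive fibre. Hence $r=1$.

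If $F=I_0^*$, then $f'(D)$ contains no cusp or torsion point. So all $F_i$ are of type $I_0^*$, and $r=1$ by \eqref{equ:key}.

For the remaining types, $-\id\notin\Gamma$ and $f$ is unramified at $p$. All $F_i$ lie over $f(p)$, which has only one preimage in $D$.

\smallskip
If $\delta>0$, then $F$ is additive by \eqref{equ:key}. So $\Gamma$ has genus $0$ and, by (A3), is not exceptional. We show that this is impossible.

\smallskip
\emph{Case 2: $\delta>0$ and $-\id\in\Gamma$.} Here $F=I_0^*$. If $\delta=1$, every torsion point has a simple preimage in $D$. Then \eqref{equ:key} gives $\mu+3e_2+2e_3\le6$. The left-hand side is divisible by $6$, so $\Gamma$ is exceptional.

If $\delta\ge2$, then $\mu\le3$. By \eqref{equ:small} the only group which is not exceptional has $(\mu,e_2,e_3)=(3,3,0)$. Then $\delta=2$ and all $F_i$ are multiplicative. This group has a single cusp, of width $3$. So the monodromy of each $F_i$ is the identity modulo $3$, whereas the product of these monodromies is $-\id$.

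\smallskip
\emph{Case 3: $\delta>0$ and $-\id\notin\Gamma$.} Here $\mu$ is even, $\eps(F)\in\{6,8\}$ and $\eps(F_i)\in\{0,4,6,8\}$. By \eqref{equ:key} at most one $F_i$ is additive.

Let $\delta=1$. Each special point other than $f(p)$ has a simple preimage in $D$, which carries a $*$-fibre. If such a point exists, then $\mu=2$ by \eqref{equ:key}. But then $(s,e_3)=(1,2)$, and there would be two additive $F_i$. Hence $f(p)$ is the only special point. Since $\mu\le8$, equation \eqref{equ:h} shows that $\Gamma$ is exceptional.

Let $\delta\ge2$. Then $\mu\le4$, so $(\mu,s,e_3)$ is $(4,2,1)$ or $(2,1,2)$. In both cases all cusps are irregular and there are three special points. Imposing the orders $m(x)$ on the loops around these points maps $\Gamma\cong\bG$ onto the triangle group $\mathfrak S_3$ or $\mathfrak A_4$. The monodromy of a multiplicative fibre maps to the identity, and that of $F$ does not. So exactly one $F_i$ is additive.

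Now \eqref{equ:key} forces $\mu=\delta=2$ and $F=IV^*$, and the additive $F_i$ is of type $IV$. The cusp has width $2$ and no simple preimage in $D$. So $F$ splits into $IV+I_4$. In a suitable basis the monodromy of $F$ is conjugate to $M\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$, where $M$ is the monodromy of the fibre $IV$. Both this product and $M$ have trace $-1$. Hence the lower left entry of $M$ vanishes, which is impossible for an element of order $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:criterion}]
We apply Lemma \ref{lem:test}. The conditions are necessary by Lemma \ref{lem:general} and Proposition \ref{pro:exceptional}. They are sufficient by Propositions \ref{pro:root} and \ref{pro:sufficient}.

If an ambi-typical stratum has dimension $0$, then $w=c=0$ in Lemma \ref{lem:general}. So $f$ is a modular cover, and hence an isomorphism. Suppose that $-\id\in\Gamma$. Then $\calE$ is semistable and there are no torsion points. The monodromy representation is then a surjective section of $\Gamma\to\bG$, which is absurd. So $-\id\notin\Gamma$ and $\calE=S_\Gamma$.

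Conversely, $S_\Gamma$ satisfies (A1) and (A2), with $w=c=0$. It satisfies (A3) exactly if $\Gamma$ is not exceptional.
\end{proof}

\section{Classification over the projective line}\label{sec:P1}

\begin{proof}[Proof of Theorem \ref{teo:series}]
Let $\calE$ be a general member of an ambi-typical stratum. Since $C=\PP^1$, the curve $X_\Gamma$ has genus $0$.

(I) Let $-\id\in\Gamma$. Suppose that two torsion points have the same order, and place them at $0$ and $\infty$. By Lemma \ref{lem:general}(2), $f$ is a square or a cube, and so factors through a modular cover. This is impossible, hence $\bG\in\calP$.

Choose coordinates such that $0$ and $\infty$ are not cusps, and are the torsion points of order $2$ and $3$ if these exist. Then
\[
f=(\alpha^a:\beta^b),\qquad \deg\alpha=b\kappa,\quad\deg\beta=a\kappa
\]
for some $\kappa\ge1$. The Euler number gives $2n=\kappa\nu+c$. The exceptional groups in question are those with $\mu\le6$, and for them $c=0$ by (A3).

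Conversely, take general forms $\alpha,\beta$ and $c$ general points. The map $f$ is unramified over the cusps, as one sees by rescaling $\alpha$. There is a unique fibration with invariant $j_\Gamma\circ f$ whose additive fibres are fibres $I_0^*$ at the chosen points. A modular cover through which $f$ factors is branched at most over $0$ and $\infty$. It is therefore cyclic, of degree dividing both $a$ and $b$, and so is trivial. Thus the projective monodromy group is $\bG$.

If $c>0$, the monodromy group contains $-\id$. If $c=0$, it omits $-\id$ exactly if $\bG$ has a lift without $-\id$ and with $s=0$. Indeed, the pull-back of the modular surface of such a lift is semistable, and hence is our fibration. An irregular cusp, on the other hand, would produce $*$-fibres. Such a lift exists exactly if $e_2=0$ and $12\mid\mu+8e_3$, which for $\bG\in\calP$ means that $\nu$ is even.

So each pair $(\bG,\kappa)$ in the list gives an irreducible family which satisfies (A1)--(A3). It contains the general member of every ambi-typical stratum with these invariants, so there is exactly one such stratum. Its dimension is $(b\kappa+1)+(a\kappa+1)+c-4$.

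(II) If $h=1$, then $(\mu,s,e_3)$ is $(12,0,0)$, $(6,1,0)$ or $(4,0,1)$. There are $6$, $3$ and $1$ such groups; see Table \ref{tab:groups} below. In the first case there is no special point, and in the other two $\Gamma$ is exceptional. So $\calE$ is semistable. Place the special point, if there is one, at $0$. Then $f=(\alpha^m:\beta)$ with $\deg\alpha=n$ and $\deg\beta=mn$. For general $\alpha,\beta$, a modular cover through which $f$ factors has at most one branch point and is trivial. We conclude as in (I).

(III) Here $\Gamma$ is not exceptional. By (A2) and Lemma \ref{lem:general}, $f$ satisfies the first two conditions defining $\calH(\Gamma,d,w)$, for some $w\geq 0$. In the pull-back of $S_\Gamma$, each point of index $m(x)$ over a special point $x$ lowers the Euler number by $12(m(x)-1)$. The Riemann--Hurwitz formula therefore gives
\[
n=dh-(2d-2-w),
\]
which is the equation in \eqref{equ:w}. If $w=0$, then $f$ is modular, so $d=1$ and $\calE=S_\Gamma$.

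Let $w\ge1$, so that $f$ itself is not modular. Suppose that $f=f_2\circ f_1$ with both degrees greater than $1$. A branch point of $f_2$ is not a simple branch point of $f$, so $f_2$ is modular. Hence the pull-back has monodromy group $\Gamma$ exactly if $f$ is indecomposable. A primitive permutation group containing a transposition is the full symmetric group, so this is the third condition defining $\calH(\Gamma,d,w)$.

Every $f\in\calH(\Gamma,d,w)$ thus gives a fibration satisfying (A1)--(A3). Modulo $\PGL$, the $w$ branch points are local coordinates on $\calH(\Gamma,d,w)$. So its connected components are irreducible, and their images in $\calF_{0,n}$ have dimension $w$. By Lemma \ref{lem:general} each image is dense in an ambi-typical stratum. Finally, two maps give isomorphic fibrations exactly if they differ by $\PGL\times\Aut(\Gamma)$.
\end{proof}

\section{Counting the relevant subgroups}\label{sec:groups}

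Conjugacy classes of subgroups $\bG$ of genus $0$ correspond to connected graphs on the oriented sphere with vertices of valency $3$ and $1$, whose ends are coloured by $2$ or $3$ \cite[Section 1]{BPT}. The ends are the torsion points and the faces are the cusps. By \cite{MNS}, the number of rooted planar cubic maps with $2i$ vertices is
\begin{equation}\label{equ:rooted}
T_i=\frac{2^{2i+1}(3i)!!}{(i+2)!\,i!!}\sim\sqrt{6/\pi}\;(12\sqrt3)^i\,i^{-5/2}.
\end{equation}
For $i=0,\dots,6$ the formula gives $1,4,32,336,4096,54912,786432$.

Let $W(\mu,e_2,e_3)$ be the number of classes of genus $0$ with these invariants, each weighted by the inverse of the order of its automorphism group. It vanishes unless $t$ in \eqref{equ:cusps} is a positive integer.

\begin{lem}\label{lem:W}
Put $l=e_2+e_3$ and $i=t-2$. Then
\[
e_2!\,e_3!\,W(\mu,e_2,e_3)=
\begin{cases}
T_i/(6i)& l=0,\\
T_i\prod_{k=1}^{l-1}(6i+4k)& l\ge1,\ i\ge0,\\
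\prod_{k=2}^{l-1}(4k-6)& i=-1.
\end{cases}
\]
\end{lem}

\begin{proof}
The left-hand side counts graphs with labelled ends. A graph with $i+2$ faces and $k$ ends has $6i+4k$ sides of edges, and a new end can be attached to any of them. Every graph with labelled ends arises uniquely by this process. It starts from a cubic map if $i\ge1$, from a loop with one end if $i=0$, and from a single edge if $i=-1$.
\end{proof}

Let $N(\mu,s,e)$ be the number of isomorphism classes of graphs of index $\mu$ with $e_2=0$, $e_3=e$ and $s$ marked faces. We compute it by the quotient method of Liskovets \cite{Li}. For $s=e=0$ see also Sebbar and Besrour \cite{SB}.

\begin{lem}\label{lem:N}
We have
\begin{multline*}
\sum_sN(\mu,s,e)y^s=W(\mu,0,e)(1+y)^t\\
+\sum_{q,p}\frac{\varphi(q)}q\,W(\mu/q,e_2',e_3')\binom{t'}{p}\binom{e_q'}{2-p}(1+y)^p(1+y^q)^{t'-p}.
\end{multline*}
Here $q\ge2$ divides $\mu$ and $e$, and $p\in\{0,1,2\}$. If $q>3$, only $p=2$ occurs and the second binomial coefficient is $1$. Moreover $t'=p+(t-p)/q$ and, with Kronecker symbols, $e_2'=(2-p)\delta_{q,2}$ and $e_3'=e/q+(2-p)\delta_{q,3}$.
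\end{lem}

\begin{proof}
The number of classes equals the weighted number of pairs consisting of a marked graph and an automorphism. The identity gives the first term.

An automorphism of order $q\geq2$ is a rotation. Each of its two fixed points is either a cusp or becomes a torsion point of order $q$ in the quotient. Let $p$ of them be cusps. The quotient has the stated invariants. The graph is recovered from the quotient and the two branch points as a cyclic cover, which contributes the weight $1/q$. The covering group has $\varphi(q)$ generators. The last two factors count the invariant sets of faces.
\end{proof}

The numbers $U_i=N(6i,0,0)$ of torsion free classes are $2,6,26,191,1904,22078$ for $i=1,\dots,6$. The number of classes of groups $\Gamma\not\ni-\id$ of genus $0$ with given $h$ is
\[
M_h=\sum_{\mu+6s+8e=12h}N(\mu,s,e).
\]
Table \ref{tab:groups} lists the values given by Lemma \ref{lem:N}. With Theorem \ref{teo:criterion}, they give the row for dimension $0$ in the Main Theorem.

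\begin{table}[ht]
\[
\begin{array}{c|l|l|l|l|r}
h&e=0&e=1&e=2&e=3&M_h\\ \hline
1&6,\,3&1&&&10\\
2&191,\,102,\,20,\,2&32,\,12,\,1&3,\,1&&364\\
3&22078,\,12888,\,2615,\,200,\,6&4096,\,1680,\,192,\,4&270,\,64,\,3&6,\,1&44103
\end{array}
\]
\caption{The numbers $N(12h-6s-8e,s,e)$ for $s=0,1,2,\dots$}\label{tab:groups}
\end{table}

Let $P_\nu$ be the number of classes in $\calP$ with $\mu>6$ and given $\nu$. A non-trivial automorphism fixes no torsion point, so the classes in $\calP$ with torsion have trivial automorphism group. Thus $P_2=6$ and
\[
P_\nu=U_\nu+W(3\nu,1,0)+W(2\nu,0,1)+W(\nu,1,1)\qquad(\nu\ge3).
\]
In particular $P_3=30$, $P_4=191$ and $P_5=1940$. Of the five classes with $\mu\le6$, four have $\nu=1$ and contribute one stratum each. The fifth, $\bG_0(3)$, has $\nu=2$ and contributes none. Series (I) therefore has
\begin{equation}\label{equ:seriesI}
4+\sum_{\nu\ge3\text{ odd}}P_\nu\Big\lfloor\frac{2n}\nu\Big\rfloor+\sum_{\nu\ge2\text{ even}}P_\nu\Big\lfloor\frac{2n-1}\nu\Big\rfloor
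\end{equation}
members, all of positive dimension. For $n=1,2,3$ this is $4$, $40$ and $2207$.

Series (II) adds $4$ positive-dimensional strata for $n=1$ and $10$ for $n\ge2$. By \eqref{equ:w}, series (III) adds none for $n\le2$. This gives the numbers $8$ and $50$.

\section{Components of the Hurwitz spaces}\label{sec:hurwitz}

The \emph{passport} of $f\in\calH(\Gamma,d,w)$ records the number of simple preimages of each special point. Let $\ell$ be the sum of these numbers.

\subsection{Three special points}
Suppose that $(\mu,s,e_3)$ is $(6,3,0)$, $(4,2,1)$ or $(2,1,2)$. Then $X_\Gamma$, with the orders $m(x)$, is the quotient of $\PP^1$ by the group $K=(\ZZ/2)^2$, $\mathfrak S_3$ or $\mathfrak A_4$ respectively.

The normalised pull-back of $\PP^1\to X_\Gamma$ under $f$ is a $K$-cover $B\to\PP^1$. It is branched at the $\ell$ simple preimages, and it is connected because $f$ factors through no modular cover. It carries an equivariant map to $\PP^1$, which identifies each ramified fibre of $B$ with an orbit in $\PP^1$. We call $B$ together with these identifications the \emph{marked cover} of $f$.

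Once a system of loops is chosen, a marked cover is determined by $\ell$ points of $\PP^1$ with non-trivial stabiliser, the local monodromies being the positive rotations about these points. There are at most $14$ points with non-trivial stabiliser. So marked covers form an unramified covering $\mathcal B$, of degree at most $14^\ell$, of the space of $\ell$-element subsets of $\PP^1$.

\begin{lem}\label{lem:marked}
The degrees of all maps inducing a given marked cover are congruent modulo $|K|$. Those maps which lie in $\calH(\Gamma,d,w)$ form an irreducible or empty set. A passport with $\ell\le w+3$ has at most $14^\ell$ components.
\end{lem}

\begin{proof}
The minimal resolution $Y$ of $(B\times\PP^1)/K$ is a rational surface. It is fibred in rational curves over $B/K=\PP^1$ and has a morphism $\pi:Y\to X_\Gamma$. Equivariant maps $B\to\PP^1$ correspond to sections $\sigma$ of $Y$, and $f=\pi\circ\sigma$.

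At a point of $B\times\PP^1$ selected by the marking, the stabiliser acts by scalars. The quotient singularity is resolved by a single curve, and $\sigma$ meets this curve. So the marking determines the intersection numbers of $\sigma$ with all fibre components. Two such sections therefore differ numerically by an integer multiple of the fibre class. As $\pi$ has degree $|K|$ on a fibre, the first claim follows.

Sections with the same marking and the same degree are linearly equivalent, since $Y$ is rational. Those giving members of $\calH(\Gamma,d,w)$ form an open subset of the linear system. This proves the second claim.

Consider a first order deformation of $f$ which keeps the passport and fixes the simple preimages. It is a section of $f^*T_{X_\Gamma}$ which vanishes at the simple preimages, and to order $m(x)-1$ at the other preimages of each special point $x$. So it is a section of a line bundle of degree
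\[
2d-\ell-(2d-2-w)=w+2-\ell .
\]
If $\ell\le w+3$, the fibres of the map from $\calH(\Gamma,d,w)$ to $\mathcal B$ thus have dimension at most $w+3-\ell$. Each component with the given passport has dimension $w+3$, and so dominates a component of $\mathcal B$. Since the fibres are irreducible, no two dominate the same one.
\end{proof}

\subsection{The case $n=3$}

\begin{pro}\label{pro:three}
For $n=3$, series {\rm(III)} contains exactly $176$ strata of positive dimension. All of them are curves.
\end{pro}

\begin{proof}
By \eqref{equ:w} we have $h=2$ and $w=1$. Let $\ell_x$ be the number of simple preimages of a special point $x$. Then $0\le\ell_x\le d$, $\ell_x\equiv d\pmod{m(x)}$, and
\[
36=\mu d+6\sum_{m(x)=2}\ell_x+8\sum_{m(x)=3}\ell_x .
\]
We discard the solutions in which $\ell_x=0$ at two points of the same order, since then $f$ factors through a modular cover. The remaining solutions are listed below, with the cusps before the semicolon. The last column counts the groups together with an assignment of the passport to their special points, up to isomorphism.
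\[
\begin{array}{c|c|c|r}
(\mu,s,e_3)&d&\text{passport}&\text{number}\\ \hline
(18,1,0)&2&(0)&102\\
(12,2,0)&2&(2,0)&34\\
(6,3,0)&2&(2,2,0)&3\\
&3&(1,1,1)&2\\
(10,1,1)&2&(0;2)&12\\
&3&(1;0)&12\\
(4,2,1)&2&(2,0;2)&2\\
&3&(3,1;0)&2
\end{array}
\qquad
\begin{array}{c|c|c|r}
(\mu,s,e_3)&d&\text{passport}&\text{number}\\ \hline
(4,2,1)&4&(2,0;1)&2\\
&6&(2,0;0)&\text{empty}\\
(2,1,2)&2&(0;2,2)&1\\
&3&(1;3,0)&1\\
&4&(2;1,1)&1\\
&6&(0;3,0)&1\\
&7&(1;1,1)&1\\
&10&(0;1,1)&\text{empty}
\end{array}
\]
The entry $34$ counts cubic maps with four faces and an ordered pair of distinct faces. As in Lemma \ref{lem:N}, it equals $12\cdot\frac83+2$. The entry $3$ is $N(6,1,0)$. The other entries follow from Table \ref{tab:groups}, since the graphs of index $10$ and $4$ have no symmetry and the graph of index $2$ has a symmetry exchanging its ends.

The two rows marked empty have $\ell=2$. They do not occur, because a connected $K$-cover with two branch points would be cyclic. The other entries add up to $176$. We show that each of them gives exactly one component.

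\emph{Existence.} This is clear for $d\le3$. For $d=4$, take $(123)$ together with $(12)(34)$ or with $(124)$. Each pair generates $\mathfrak A_4$, and its product is a product of two transpositions.

For $d=6$, the product of $(123)(456)$ and $(12)(34)(56)$ is a $4$-cycle, hence the product of a $3$-cycle and a transposition. The group so generated is transitive and contains the symmetric group on four of the letters, so it is $\mathfrak S_6$.

For $d=7$, the product of $(123)(456)$ and $(12)(34)(57)$ is a $6$-cycle, hence the product of a permutation of type $(3,3,1)$ and a transposition. A transitive group of prime degree containing a transposition is symmetric.

\emph{Irreducibility.} Place two special points, of orders $m$ and $m'$, at $0$ and $\infty$. Then $f=(\alpha^m\gamma:\beta^{m'}\eta)$ with forms of prescribed degrees. If no other special point is a branch point, these maps form an irreducible family. This leaves five passports.

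In four of them, those with $d\le6$, one special point has a single ramification point, of index $m''$. Place this special point at $1$ and the ramification point at $z=0$, and scale the four forms to have value $1$ there. The condition becomes
\[
\alpha^m\gamma\equiv\beta^{m'}\eta\pmod{z^{m''}}.
\]
In each case $\deg\alpha\ge m''-1$. The condition expresses $m''-1$ coefficients of $\alpha$ as polynomials in the coefficients of the other forms, so the family is irreducible.

For $d=7$ we have $K=\mathfrak A_4$ and $\ell=3$, and we fix the three simple preimages by $\PGL$. There are $12$ triples with product $1$ in the prescribed conjugacy classes of $\mathfrak A_4$, and they are all conjugate. So $B$ is unique. The marking is unique at the two points of order $3$, and there are two choices at the point of order $2$. One of the two marked covers is induced by a map of degree $1$. Since $7\not\equiv1\pmod{12}$, Lemma \ref{lem:marked} shows that all our maps induce the other one and form an irreducible family.
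\end{proof}

Since $2207+10+176=2393$, part (2) of the Main Theorem is proved.

\subsection{Asymptotics}
Put $\rho=12\sqrt3$.

\begin{pro}\label{pro:growth}
The sequence $M_h^{1/h}$ converges to $x_0^{-2}$. In particular $M_h=O(485^h)$.
\end{pro}

\begin{proof}
Automorphism groups have order at most $\mu\le12h$, so we may replace $M_h$ by the weighted count $\sum W(\mu,0,e)\binom ts$. With $i=t-2$ we have $2h=i+2e+s$. By Lemma \ref{lem:W}, the terms with $i\le0$ contribute $O(4^h)$. The other terms add up to the coefficient of $x^{2h}$ in
\[
(1+x)^2\sum_{i\ge1}\frac{T_i}{6i}\,u(x)^i,\qquad u(x)=\frac{x(1+x)}{(1-4x^2)^{3/2}}.
\]
Only $i\le2h$ contribute. By \eqref{equ:rooted}, replacing $T_i/(6i)$ by $\rho^i$ changes this coefficient by a factor which is polynomially bounded in $h$. The series then becomes $(1+x)^2\rho u/(1-\rho u)$. The coefficients of $u=x+x^2+\cdots$ are non-negative. So the only singularity on the circle of convergence is a simple pole at the positive solution of $\rho u(x)=1$, which is $x_0$.
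\end{proof}

\begin{pro}\label{pro:bound}
Series {\rm(III)} contains $O(250^n)$ strata of positive dimension.
\end{pro}

\begin{proof}
Let $r=s+e_3$ be the number of special points. From $s\le t$, \eqref{equ:cusps} and \eqref{equ:h} we get $r\le h+1$. The map $f$ has fewer than $2d$ ramification points, so there are at most $\binom{2d+r}{r}\le2^{2d+r}$ passports.

If $r\le2$, each passport has at most one component, as in the proof of Proposition \ref{pro:three}. If $r\ge3$, the fibre of $f$ over a special point $x$ is given by a form $\alpha_x^{m(x)}\gamma_x$ of degree $d$. Each of these $r$ forms is a fixed linear combination of the first two. This amounts to $(r-2)(d+1)$ equations of degree at most $4$ in the coefficients of the $\alpha_x$ and $\gamma_x$. An open subset of the solution set maps onto the space of maps with the given passport. By B\'ezout's theorem \cite[Example 8.3.1]{Fu}, the number of components is at most
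\begin{equation}\label{equ:bezout}
4^{(r-2)(d+1)}.
\end{equation}

First let $h=2$. There are finitely many groups, and $12n\ge2d+6\ell$, so the number of passports is polynomial in $n$. For $r=3$ the groups are those of Lemma \ref{lem:marked}. If $\ell\le n+1=w+3$, that lemma gives at most $14^{n+1}$ components. Otherwise $d\le3n$, and \eqref{equ:bezout} gives at most $4^{3n+1}$.

Now let $y=h-2\ge1$. Then $yd\le n$ by \eqref{equ:w}, and $r\le y+3$. The contribution of a pair $(y,d)$ is at most
\[
M_{y+2}\,2^{2d+y+3}\,4^{(y+1)(d+1)}=O\big(4^n\,3880^{\,n/d}\,16^{d}\big).
\]
The logarithm of the last expression is convex in $d$, so its maximum on $2\le d\le n$ is attained at an end point. There are at most $n^2$ pairs $(y,d)$, and $4\sqrt{3880}<250$. The claim follows.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
For $n\ge2$ there are $M_n$ strata of dimension $0$, so the statement about them is Proposition \ref{pro:growth}.

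In series (I), the torsion free groups with $\kappa=1$ give $U_{2n-c}$ strata of dimension $c$, for $1\le c\le2n-2$. All other members of series (I) have $d\ge2$, and hence $\mu\le6n$. By Lemma \ref{lem:W} there are $O(21^n)$ of them. With Proposition \ref{pro:bound}, the number of positive-dimensional ambi-typical strata is therefore
\[
\sum_{c=1}^{2n-2}U_{2n-c}+O(250^n).
\]
By \eqref{equ:rooted} and Lemma \ref{lem:N}, we have $U_i\sim T_i/(6i)\sim\rho^ii^{-7/2}/\sqrt{6\pi}$. Summing the geometric series gives
\[
\frac{\rho^{2n}(2n)^{-7/2}}{\sqrt{6\pi}\,(\rho-1)}=\frac{432^n\,n^{-7/2}}{16\sqrt{3\pi}\,(12\sqrt3-1)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{MNS}

\bibitem[BPT]{BPT} F.~Bogomolov, T.~Petrov, Y.~Tschinkel, {\it Rationality of moduli of elliptic fibrations with fixed monodromy.} Geom. Funct. Anal. 12, 1105--1160 (2002).

\bibitem[BT]{BT} F.~Bogomolov, Y.~Tschinkel, {\it Monodromy of elliptic surfaces.} In: Galois groups and fundamental groups, MSRI Publ. 41, Cambridge Univ. Press, 2003, 167--181.

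\bibitem[De]{De} A.~Degtyarev, {\it Hurwitz equivalence of braid monodromies and extremal elliptic surfaces.} arXiv:0911.0278.

\bibitem[Fu]{Fu} W.~Fulton, {\it Intersection theory.} 2nd edition, Springer Verlag, 1998.

\bibitem[HL]{HL} K.~Hulek, M.~L\"onne, {\it Moduli of elliptic $K3$ surfaces: monodromy and Shimada root lattice strata.} With an appendix by M.~Kirschmer. arXiv:2101.12689.

\bibitem[Kl]{Kl} R.~Kloosterman, {\it Higher Noether--Lefschetz loci of elliptic surfaces.} J. Diff. Geom. 76, 293--316 (2007).

\bibitem[Li]{Li} V.~A.~Liskovets, {\it Enumeration of nonisomorphic planar maps.} Selecta Math. Sovietica 4, 303--323 (1985).

\bibitem[LP]{LP} M.~L\"onne, M.~Penegini, {\it On elliptic K3 surfaces and dessins d'enfants.} arXiv:2312.13916.

\bibitem[Mi]{Mi} R.~Miranda, {\it The basic theory of elliptic surfaces.} ETS Editrice, Pisa, 1989.

\bibitem[MNS]{MNS} R.~C.~Mullin, E.~Nemeth, P.~J.~Schellenberg, {\it The enumeration of almost cubic maps.} In: Proc. Louisiana Conf. on Combinatorics, Graph Theory and Computing, 1970, 281--295.

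\bibitem[SB]{SB} A.~Sebbar, K.~Besrour, {\it Modular groups and planar maps.} arXiv:1910.03050.

\bibitem[Shi]{Shi} I.~Shimada, {\it Connected components of the moduli of elliptic $K3$ surfaces.} Michigan Math. J. 67, 511--559 (2018).

\bibitem[Shio]{Shio} T.~Shioda, {\it On elliptic modular surfaces.} J. Math. Soc. Japan 24, 20--59 (1972).

\end{thebibliography}
\end{document}
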